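\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfG}{\mathsf{G}}
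\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Hlim}{H_{\mathrm{lim}}}

\begin{document}

\title[Perverse mirrors for varieties of general type]
{Perverse Mirrors for Varieties of General Type with a Large Complex Structure Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The oldest test for a mirror pair of $d$-dimensional varieties is that the
Hodge diamond of one be the rotated Hodge diamond of the other. Batyrev and
Borisov verified this for Calabi-Yau complete intersections in toric varieties
\cite{BB96}. It has long been expected that the toric embedding is incidental,
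and that the true source of a mirror is a \emph{large complex structure limit}.
In Deligne's formulation \cite{De97} this is a degeneration whose limit mixed
Hodge structure is of Hodge-Tate type. For Calabi-Yau varieties, Gross and
Siebert have indeed built mirrors out of degenerations \cite{GS10,GS19}.

Gross, Katzarkov and Ruddat \cite{GKR17} found what kind of object the mirror of
a variety $\check S$ of general type should be: a singular variety $S$ together
with a shifted perverse sheaf $\shF_S$ that carries a Hodge filtration. Put
\[
h^{p,q}(S,\shF_S)=\dim\Gr_F^p\HH^{p+q}(S,\shF_S).
\]
For an ample hypersurface $\check S$ in a smooth toric variety, and a suitable
unimodular triangulation of its Newton polytope, they obtain $\shF_S$ from the
vanishing cycles of a toric Landau-Ginzburg model and prove
\begin{equation}\label{duality}
h^{p,q}(\check S)=h^{d-p,q}(S,\shF_S).
\end{equation}
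Dualities of Hodge numbers for toric Landau-Ginzburg models have since been
proved in great generality by Harder and Lee \cite{HL24}; see also \cite{Wa26}.
Mirrors are also known for curves \cite{Ru13,AEK21} and for hypersurfaces in
abelian varieties \cite{AAK16,KL16}. Apart from curves and their products,
however, these constructions start from equations for $\check S$ in a toric or
abelian variety. A framework based on degenerations is asked for in the
introduction of \cite{GKR17}.

This paper does three things.
\begin{enumerate}
\item It attaches a pair $(S,\shF_S)$ to every projective semistable
degeneration. There is no ambient space and no condition on the canonical class
or the dimension. The duality \eqref{duality} holds exactly for the large complex
structure limits, and monodromy and Lefschetz operators are then exchanged.
Degenerations over $p$-adic fields are allowed, and this gives mirrors for
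certain rigid varieties of general type.
\item When the strata of the degeneration are complements of hyperplane
arrangements, it describes $\shF_S$ by explicit differential equations on $S$.
\item For complete intersections in toric varieties, it recovers the sheaf
$\shF_S$ from the Landau-Ginzburg model of \cite{GKR17} by nearby and vanishing
cycles.
\end{enumerate}

By a \emph{degeneration} of a smooth projective $d$-fold $\check S$ we mean one
of the following.
\begin{enumerate}
\item[(A)] A projective morphism $f:\shY\to\DD$ from a complex manifold to a
disk, smooth away from $0$ and with $\check S$ as a smooth fibre, such that
$Y=f^{-1}(0)$ is a reduced simple normal crossings divisor.
\item[(B)] A projective strictly semistable model $\shY$ of $\check S$ over the
integers of a $p$-adic field, whose geometric special fibre $Y$ is totally
degenerate in the sense of Raskind and Xarles \cite[Def.~1]{RX07}.
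\end{enumerate}
In case (A) we write $\Hlim^\bullet$ for the limit mixed Hodge structure and $N$
for the logarithm of the monodromy. We call the degeneration \emph{Hodge-Tate} if
$\Gr^W\Hlim^\bullet$ has only classes of type $(p,p)$. Degenerations of type (B)
always count as Hodge-Tate.

Write $Y=\bigcup_{i\in I}Y_i$ and $Y_J=\bigcap_{i\in J}Y_i$. Let $\AA^I$ and
$\PP^I$ be the affine and the projective space with coordinates $x_i$, $i\in I$.
Let $\AA^J$ and $\PP^J$ be the subspaces where $x_i=0$ for $i\notin J$. The space
underlying the mirror is
\[
S=\bigcup_{Y_J\neq\emptyset}\PP^J\ \subseteq\ \PP^I,
\]
the Stanley-Reisner scheme of the dual complex of $Y$.

\begin{theorem}\label{mainintro}
Every degeneration determines a complex $\shF_S$ such that $\shF_S[d]$ is a mixed
Hodge module with support $S$ and self-dual underlying perverse sheaf. Every line
bundle $L$ on $\shY$ determines a morphism $N_L:\shF_S\to\shF_S(-1)$. We have
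\[
h^{p,q}(\check S)=h^{d-p,q}(S,\shF_S)\qquad\hbox{for all }p,q
\]
if and only if the degeneration is Hodge-Tate. For a Hodge-Tate degeneration of
type {\rm(A)}, there is an isomorphism
$\Hlim^\bullet\otimes\CC\cong\HH^\bullet(S,\shF_S)\otimes\CC$ which takes $N$ to
$c_1(\shO_S(1))$ and $c_1(L)$ to $N_L$ for every $L$.
\end{theorem}

The Hodge-Tate condition is not an artefact of our construction. Any mirror with
these properties that satisfies hard Lefschetz forces it, see
Prop.~\ref{necessary}. Among the varieties covered are symmetric products of
curves and the compact ball quotients uniformized by Drinfeld's half space, see
\S\ref{examples}.

The sheaf $\shF_S$ is assembled from the cohomology of the $Y_J$, so
Thm.~\ref{mainintro} alone would not justify calling it a mirror. The next two
results give it an independent geometric meaning. Let $D$ be the Weyl algebra of
$\AA^I$, and set $\vartheta_i=\partial_ix_i$ and $x_K=\prod_{i\in K}x_i$. We call
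$Y$ \emph{linear} if every non-empty $Y_J$ is connected and $H^m$ of its open
part $Y_J\setminus\bigcup_{i\notin J}Y_i$ is pure of weight $2m$ for all $m$.
Complements of hyperplane arrangements have this purity property. Put
\[
\fa_K=\Big\{\xi\in\QQ^I\,\Big|\,\sum_i\xi_i\,(Y_i\cdot C)=0
\hbox{ for every one-dimensional stratum }C\subseteq Y_K\Big\}.
\]

\begin{theorem}\label{eqintro}
If $Y$ is linear then the degeneration is Hodge-Tate. The pullback to
$\AA^I\setminus\{0\}$ of the $D$-module underlying $\shF_S[d]$ is then the
quotient of $D$ by the left ideal generated by
\[
x_K\quad(Y_K=\emptyset)\qquad\hbox{and}\qquad
x_K\sum_i\xi_i\vartheta_i\quad(K\ne\emptyset,\ Y_K\neq\emptyset,\ \xi\in\fa_K).
\]
\end{theorem}

These are the equations for a density on the cone over $S$ to be invariant under
the vector fields $\sum\xi_ix_i\partial_i$, in the sense that $x_K$ kills its Lie
derivative. Their only input is the dual complex and the integers $Y_i\cdot C$.
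These data play the part that the triangulated polytope plays in \cite{GKR17}.

\begin{theorem}\label{LGintro}
Let $\check S$ be a complete intersection in a smooth projective toric variety,
degenerated by means of a unimodular triangulation as in \S\ref{CIsetup}. Let
$X_\Sigma$ be the toric Calabi-Yau variety of \cite{GKR17}, and let
$w_1,\dots,w_k$ and $x_i$, $i\in I_\infty$, be the monomials of its potential.
Then $X_\Sigma$ has a toric degeneration, with parameter $t$, such that
\[
\shF_S[d]\otimes\CC\ \cong\
\Big(\prod_{i\in I_\infty}\phi_{x_i}\Big)\,\psi_t\,
\phi_{w_k}\cdots\phi_{w_1}\,\CC_{X_\Sigma\times\CC^*}[\dim X_\Sigma+1].
\]
\end{theorem}

Nearby cycles $\psi$ and vanishing cycles $\phi$ are normalized throughout to
preserve perversity. The duality of \cite{GKR17} can also be read backwards: the
vanishing cycles of the Landau-Ginzburg model $f:\shY\to\DD$ itself are mirror to
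a hyperplane section of $(S,\shF_S)$, see Cor.~\ref{hyperplane}.

\begin{remark}
We do not construct a potential for a general $\check S$, and we prove nothing
about categories or instanton corrections. The pair $(S,\shF_S)$ depends on the
model $\shY$. The functor $\psi_t$ in Thm.~\ref{LGintro} shows that it should be
viewed as the mirror of $\check S$ at large volume. That theorem takes vanishing
cycles one monomial at a time, and we do not compare the resulting sheaf with the
vanishing cycles of the sum of the monomials. Ex.~\ref{pants} shows that $S$ need
not be the critical scheme of any function.
\end{remark}

Several ingredients come from earlier work. The scheme $S$ is familiar as the
central fibre of the mirror families of \cite{GS19}. Perverse sheaves on $\AA^I$
were described by cubical diagrams by Galligo, Granger and Maisonobe
\cite{GGM85}, and we use the Hodge-theoretic gluing theorem of T.~Saito
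\cite{Sa22}. Christ, Dyckerhoff and Walde \cite{CDW23} regard the cube of derived
categories of the strata of a normal crossings divisor as a categorified perverse
sheaf on affine space. Our cube is a cohomological version of theirs, and is also
close in spirit to the toric Koszul duality of \cite{BL06}. That the Hodge
numbers of a variety with a smooth tropical limit are combinatorial is a theorem
of Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ19}; see also
\cite{AP20}. The $D$-module in Thm.~\ref{eqintro} is of the kind studied by
Etingof and Schedler \cite{ES16}. The proof of Thm.~\ref{LGintro} is modelled on
Gr\"obner degenerations of GKZ systems \cite{HLY97,SST00}.

We begin in \S\ref{setup} with the weight spectral sequence of a degeneration.
The sheaf $\shF_S$ is constructed in \S\ref{module}, and Thm.~\ref{mainintro} is
proved in \S\ref{hodge}. Thm.~\ref{eqintro} and the examples are in
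\S\ref{equations}, and Thm.~\ref{LGintro} is proved in \S\ref{CI}.

The proof of Thm.~\ref{mainintro} has three steps. First, we read the Gysin and
restriction maps between the strata as the maps $\mathrm{can}$ and $\mathrm{var}$
of a mixed Hodge module on $\AA^I$. Second, this module descends to $\PP^I$
because $Y$ is a principal divisor. Third, we compute its cohomology in the
Cartan model. A stratum $Y_J$ occurs $|J|$ times in Steenbrink's spectral
sequence, and the copies are linked by the monodromy. On the mirror side these
copies become the powers of the hyperplane class of $\PP^J$.

\section{The setup: Degenerations and their Hodge numbers}\label{setup}

Fix a degeneration and an ordering of $I$. It does no harm to allow some $Y_i$ to
be empty. For $J\ne\emptyset$ set
\[
A^a(Y_J)=\begin{cases}
H^{2a}(Y_J,\QQ)\cap H^{a,a}(Y_J)&\hbox{in case (A),}\\
CH^a(Y_J)\otimes\QQ&\hbox{in case (B).}
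\end{cases}
\]
In case (B), total degeneracy includes the condition that the cycle map
identifies $A^\bullet(Y_J)\otimes\QQ_\ell$ with the $\ell$-adic cohomology. In
both cases $A^\bullet(Y_J)$ satisfies Poincar\'e duality and hard Lefschetz.

For $i\notin J$ we have the restriction and Gysin maps
\[
v_i:A^a(Y_J)\to A^a(Y_{J\cup i}),\qquad c_i:A^a(Y_{J\cup i})\to A^{a+1}(Y_J).
\]
For any $i\in I$ let $\nu_i$ be multiplication by the Chern class of
$\shO_{\shY}(Y_i)$. Maps with different indices commute by transversality. The
projection and self-intersection formulae and the triviality of $\shO_{\shY}(Y)$
give
\begin{equation}\label{relations}
c_iv_i=\nu_i,\qquad v_ic_i=\nu_i,\qquad \sum_{i\in I}\nu_i=0 .
\end{equation}

Let $e_J$ be the standard basis of $\bigwedge^\bullet\QQ^I$, and let $\iota_i$ be
contraction with $e_i^*$. Put
\[
\rho=\sum_i v_i\otimes(e_i\wedge\cdot),\qquad \gamma=\sum_i c_i\otimes\iota_i .
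\]
With a formal variable $\eta$, the \emph{Steenbrink complex} is
\[
\St=\bigoplus_{J}\ \bigoplus_{0\le m<|J|}A^\bullet(Y_J)\,e_J\,\eta^m,
\qquad\hbox{with differential }\gamma-\eta\rho,
\]
where terms with $m\ge|J|$ are read as zero. We give $A^a(Y_J)e_J\eta^m$ the
bidegree
\begin{equation}\label{bidegree}
(p,q)=(a+|J|-1-m,\ a+m).
\end{equation}
The differential has bidegree $(0,1)$. Its cohomology is denoted by $T^{p,q}$.
On it $\eta$ acts with bidegree $(-1,1)$ and $c_1(L)$ with bidegree $(1,1)$.

\begin{proposition}\label{steenbrink}
We have $\dim T^{p,q}\le h^{p,q}(\check S)$, with equality for all $p,q$ if and
only if the degeneration is Hodge-Tate. In case {\rm(A)}, $T^{p,q}$ is the space
of rational $(p,p)$-classes in $\Gr^W_{2p}\Hlim^{p+q}$. This identification
respects $c_1(L)$, and it takes $\eta$ to $N$ up to a non-zero constant.
\end{proposition}

\begin{proof}
(A) The weight spectral sequence of $\Hlim^\bullet$ degenerates at $E_2$. Its
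$E_1$-term is the complex above with $A^a(Y_J)$ replaced by the groups
$H^n(Y_J,\QQ)(m+1-|J|)$, placed in total degree $n+|J|-1$. The operator $\eta$
induces $N$; see \cite{St76}, \cite{GN90}, \cite[Ch.~11]{PS08}. Taking Hodge
classes is exact on polarizable pure Hodge structures, which identifies
$T^{p,q}$. The remaining claim follows from
$h^{p,q}(\check S)=\dim\Gr_F^p\Hlim^{p+q}$.

(B) The complex $\St$ is the sum of the Chow complexes of \cite[\S3]{RX07}, and
$T^{p,q}$ is their $T^{q-p}_p\otimes\QQ$. Let $\ell$ be any prime. By
\cite[Cor.~1 and Thm.~3]{RX07}, after a finite extension of the ground field the
$\ell$-adic cohomology of $\check S$ in degree $n$ has a Galois-stable filtration
with graded pieces $T^{p,n-p}\otimes\QQ_\ell(-p)$. Take $\ell$ to be the residue
characteristic. The Hodge-Tate decomposition \cite{Fa88} then gives
$h^{p,n-p}(\check S)=\dim T^{p,n-p}$.
\end{proof}

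\section{The mixed Hodge module on the mirror}\label{module}

\subsection{Cubes}

\begin{definition}
A \emph{cube} $V$ consists of finite-dimensional vector spaces $V_J$ for all
$J\subseteq I$ and maps $v_i:V_J\to V_{J\cup i}$, $c_i:V_{J\cup i}\to V_J$ for
$i\notin J$. Maps with different indices are required to commute, and the
operator $\nu_i$ given by $c_iv_i$ or $v_ic_i$ is required to be nilpotent. The
cube is \emph{graded} if $V_J=\bigoplus_{b\in\ZZ}V_{J,b}$, with $c_i$ of degree
$0$ and $v_i$ of degree $-1$.
\end{definition}

For $s\in\ZZ^I$ put $J(s)=\{i\,|\,s_i>0\}$. A complex cube defines a $D$-module
\[
\sfM(V)=\bigoplus_{s\in\ZZ^I}\sfM_s,\qquad \sfM_s=V_{J(s)} .
\]
The maps $x_i:\sfM_s\to\sfM_{s+e_i}$ and $\partial_i:\sfM_{s+e_i}\to\sfM_s$ are
\[
(x_i,\partial_i)=\begin{cases}
(1,\ s_i+\nu_i)&s_i>0,\\
(v_i,\ c_i)&s_i=0,\\
(s_i+\nu_i,\ 1)&s_i<0.
\end{cases}
\]
Thus $\vartheta_i$ acts on $\sfM_s$ by $s_i+\nu_i$. The functor $\sfM$ is exact.
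If $V$ is concentrated at a single $J$, then $\sfM(V)$ is $V_J$ tensored with the
direct image of $\shO_{\AA^J}$.

Conversely, consider a $\ZZ^I$-graded $D$-module with finite-dimensional pieces
on which the $\vartheta_i-s_i$ are nilpotent. Then $x_i$ and $\partial_i$ are
bijective between the degrees $s$ and $s+e_i$ unless $s_i=0$. So the module is
$\sfM(V)$, where $V$ is its part in the degrees $\{0,1\}^I$; cf.\ \cite{GGM85}.

\begin{proposition}\label{cubeMHM}
There is an exact functor $V\mapsto\shM(V)$ from graded rational cubes to mixed
Hodge modules on $\AA^I$, with underlying $D$-module $\sfM(V\otimes\CC)$. The
weight filtration is induced by the subcubes
$W_jV=\bigoplus_{2b+|J|\le j}V_{J,b}$, and
\[
\Gr^W_j\shM(V)=\bigoplus_{2b+|J|=j}V_{J,b}\otimes\QQ_{\AA^J}(-b)[|J|].
\]
An endomorphism of $V$ of degree $-1$ induces a morphism
$\shM(V)\to\shM(V)(-1)$.
\end{proposition}

\begin{proof}
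We use the unipotent case of \cite[Thm.~1.2]{Sa22}. Let $Z$ be a smooth variety,
and consider the mixed Hodge modules on $Z\times\AA^1$ on which $x\partial_x$
acts locally finitely with integral eigenvalues. The theorem says that
$(\psi_x,\phi_x,\mathrm{can},\mathrm{var})$ is an equivalence from their category
to the category of diagrams $\Psi\to\Phi\to\Psi(-1)$ of mixed Hodge modules on
$Z$. On $D$-modules, $\psi_x$ and $\phi_x$ are the generalized eigenspaces of
$x\partial_x$ for $0$ and $-1$, with $\mathrm{can}=-\partial_x$ and
$\mathrm{var}=x$.

Regard $V_{J,b}$ as a sum of copies of $\QQ(-b)$. This defines $\shM$ when
$I=\emptyset$. In general, pick $i\in I$. The faces $\{J\ni i\}$ and
$\{J\not\ni i\}$ of $V$ are cubes on $I\setminus i$, so by induction they give
modules $\Psi$ and $\Phi$. We glue these with $\mathrm{can}=-c_i$ and
$\mathrm{var}=v_i$. The resulting functor is exact, turns a shift of the grading
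into a Tate twist, and has the stated underlying $D$-module. (Any powers of
$2\pi\sqrt{-1}$ are absorbed by rescaling $V_{J,b}$.)

A diagram with $\Phi=0$ glues to $\Psi\boxtimes\QQ_{\AA^1}[1]$, and one with
$\Psi=0$ glues to $\Phi$ placed on $Z\times\{0\}$. Hence a cube concentrated in
$V_{J,b}$ gives $V_{J,b}\otimes\QQ_{\AA^J}(-b)[|J|]$, which is pure of weight
$2b+|J|$. Both $c_i$ and $v_i$ lower $2b+|J|$ by one. So the $W_jV$ are subcubes
whose successive quotients have zero maps. They induce a filtration whose $j$-th
quotient is pure of weight $j$, and this must be the weight filtration.
\end{proof}

\subsection{The cube of a degeneration}

For $J\neq\emptyset$ set $V_J=A^\bullet(Y_J)$, graded by the dimension of cycles:
\[
V_{J,b}=A^{d+1-|J|-b}(Y_J).
\]
One corner of the cube is still missing. Let $V_\emptyset$ be the space of tuples
$(\alpha_j)\in\bigoplus_jV_{\{j\}}$ with $v_l\alpha_j=v_j\alpha_l$ for all
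$j\neq l$. Let $v_j:V_\emptyset\to V_{\{j\}}$ be the projection, and grade
$V_\emptyset$ so that $v_j$ has degree $-1$. For $\alpha\in V_{\{i\}}$ let
$c_i\alpha$ be the tuple whose $i$-th entry is $\nu_i\alpha$ and whose $j$-th
entry is $c_iv_j\alpha$ for $j\neq i$.

\begin{lemma}\label{corner}
\begin{enumerate}
\item $V$ is a graded cube on which $\sum_i\nu_i=0$.
\item Let $V'$ be a complex cube with isomorphisms $g_J:V'_J\to V_J\otimes\CC$
for $J\neq\emptyset$ that commute with all $v_i,c_i,\nu_i$. Then $\sfM(V')$ and
$\sfM(V\otimes\CC)$ are isomorphic over $\AA^I\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i,j,l$ be distinct. The tuple $c_i\alpha$ lies in $V_\emptyset$ because
$v_lc_iv_j\alpha=c_iv_lv_j\alpha$ is symmetric in $j,l$, and
$v_ic_iv_j\alpha=v_j\nu_i\alpha$. The only commutation relation that does not
hold by definition is $c_ic_j\beta=c_jc_i\beta$ for $\beta\in V_{\{i,j\}}$. Both
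sides have $l$-th entry $c_ic_jv_l\beta$ and $i$-th entry $\nu_ic_j\beta$, and the
$j$-th entries agree by symmetry. On $V_\emptyset$ the operator $c_iv_i$ is
$\nu_i$ in each entry, since $c_iv_j\alpha_i=c_iv_i\alpha_j$. Now use
\eqref{relations}.

(2) Put $g_\emptyset(\alpha)=(g_{\{j\}}v_j\alpha)_j$. This commutes with the
$v_j$ by definition, and with the $c_i$ by the formula for the entries of
$c_i\alpha$. So $g$ is a morphism of cubes. Its kernel and cokernel are
concentrated at $J=\emptyset$, and hence give modules supported at the origin.
\end{proof}

Let $\pi:\AA^I\setminus\{0\}\to\PP^I$ be the projection and
$E=\sum_ix_i\partial_i$ the Euler field. By Lemma~\ref{corner},(1), $E$ acts on
$\sfM_s$ by the integer $\sum_i(s_i-1)$. So $\sfM(V\otimes\CC)$ is a
$\CC^*$-equivariant $D$-module, and away from the origin it is a pullback from
$\PP^I$. We define, in the derived category of mixed Hodge modules \cite{Sa90},
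\[
\shF_S=\Big({}^p\mathcal H^{-1}\pi_*\big(\shM(V)|_{\AA^I\setminus\{0\}}\big)\Big)[-d].
\]
The adjunction map $\pi^*\shF_S[d+1]\to\shM(V)|_{\AA^I\setminus\{0\}}$ is an
isomorphism. Indeed, this can be checked on perverse sheaves, where $\pi^*[1]$ is
fully faithful with right adjoint ${}^p\mathcal H^{-1}\pi_*$
\cite[\S4.2]{BBD82}. Prop.~\ref{cubeMHM} now gives
\begin{equation}\label{GrF}
\Gr^W_j\big(\shF_S[d]\big)=
\bigoplus_{2b+|J|-1=j}V_{J,b}\otimes\QQ_{\PP^J}(-b)[|J|-1].
\end{equation}
In particular the support of $\shF_S$ is $S$. Multiplication by $c_1(L)$ is an
endomorphism of $V$ of degree $-1$, and we let $N_L:\shF_S\to\shF_S(-1)$ be the
induced morphism. The pair $(\shF_S,N_L)$ shares two formal properties with a
sheaf of vanishing cycles and its monodromy.

\begin{proposition}\label{selfdual}
The perverse sheaf underlying $\shF_S[d]$ is Verdier self-dual. If $L$ is
relatively ample, then the weight filtration of $\shF_S[d]$ is the monodromy
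filtration of $N_L$ centred at $d$.
\end{proposition}

\begin{proof}
Duality commutes with $\psi$ and $\phi$. It exchanges $\mathrm{can}$ and
$\mathrm{var}$, with a sign that makes the logarithm of the monodromy go to minus
its transpose. Applying this in each variable, the dual of $\sfM(V\otimes\CC)$
belongs to the cube with spaces $V_J^*$ and maps $c_i'={}^tv_i$, $v_i'=-{}^tc_i$.
For $J\neq\emptyset$ send $\alpha\in V_{J,b}$ to the functional
$\beta\mapsto(-1)^b\int_{Y_J}\alpha\beta$. By Poincar\'e duality and the
projection formula these maps are isomorphisms compatible with $v_i,c_i,\nu_i$.
Lemma~\ref{corner},(2) gives self-duality over $\CC$. It holds over $\QQ$ as
well, since isomorphisms form a Zariski open subset of the space of morphisms.

The weight in \eqref{GrF} equals $d+2b-\dim Y_J$. The second claim is therefore
hard Lefschetz on the strata.
\end{proof}

\section{The Hodge numbers of the mirror}\label{hodge}

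\subsection{The weight spectral sequence}

By \eqref{GrF}, the weight filtration of $\shF_S$ gives a spectral sequence of
mixed Hodge structures converging to $\HH^\bullet(S,\shF_S)$, with
\[
E_1(\shF_S)=\bigoplus_{J,b}V_{J,b}\otimes H^\bullet(\PP^J,\QQ)(-b).
\]
It degenerates at $E_2$ for reasons of weight, and
$E_2=\Gr^W\HH^\bullet(S,\shF_S)$.

\begin{proposition}\label{key}
There is an isomorphism of complexes
$\St\otimes\,\CC\cong(E_1(\shF_S)\otimes\CC,d_1)$ which takes
$A^a(Y_J)e_J\eta^m$ to $A^a(Y_J)\otimes H^{2m}(\PP^J)$. Up to non-zero
constants, it takes $\eta$ to $c_1(\shO(1))$ and $c_1(L)$ to $N_L$.
\end{proposition}

\begin{proof}
Write $\sfM=\sfM(V\otimes\CC)$. Consider on $\PP^I$ the Cartan complex
\[
K^\bullet=\big(\pi_*(\Omega^\bullet_{\AA^I\setminus\{0\}}\otimes\sfM)\big)^{\CC^*}[\eta],
\qquad\hbox{with differential }d-\eta\,\iota_E,
\]
where $\eta$ has degree two. Since $E$ has no zeros, $\iota_E$ is exact. Its
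kernel on invariant forms is the de Rham complex of the descended module on
$\PP^I$. The inclusion of this de Rham complex in $K^\bullet$ is therefore a
quasi-isomorphism. As always in the Cartan model of a principal $\CC^*$-bundle,
$\eta$ acts on hypercohomology as a non-zero multiple of $c_1(\shO(1))$. The
construction is exact in $\sfM$, so we may compute the weight spectral sequence
with $K^\bullet$.

For $J=\{j_1<\dots<j_r\}$ put
$\omega_J=\iota_{\partial_{j_1}}\cdots\iota_{\partial_{j_r}}\bigwedge_{i\in I}dx_i$.
View $V_J\otimes\CC$ as the piece of $\sfM$ whose degree is the characteristic
vector of $J$. Let
\[
C=\bigoplus_{J\subseteq I}\ \bigoplus_{m\ge0}\ \eta^m\,\omega_J\otimes(V_J\otimes\CC).
\]
These elements are invariant, since $E$ has weight $|I|-|J|$ on $\omega_J$ and
$|J|-|I|$ on $V_J$. For $\alpha\in V_J$ the definition of $\sfM$ gives
\[
d(\omega_J\otimes\alpha)=\sum_{i\in J}dx_i\wedge\omega_J\otimes c_i\alpha,\qquad
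\iota_E(\omega_J\otimes\alpha)=\sum_{i\notin J}\iota_{\partial_i}\omega_J\otimes v_i\alpha .
\]
Under $\omega_J\mapsto e_J$, the operator $\iota_{\partial_i}$ becomes
$e_i\wedge\cdot$ and $dx_i\wedge\cdot$ becomes $\iota_i$. Hence $C$ is a complex
with differential $\gamma-\eta\rho$, and we have a filtered map
$C\to R\Gamma(\PP^I,K^\bullet)$. The differential of $C$ lowers $2b+|J|$ by
exactly one. So the $E_1$-term of $C$ is $C$ itself, with $d_1=\gamma-\eta\rho$,
and we obtain a map of complexes
\[
\epsilon:C\longrightarrow E_1(\shF_S)\otimes\CC .
\]

We compute $\epsilon$ on a summand of $\Gr^W\sfM$. Such a summand is $V_{J,b}$
tensored with the direct image of $\shO_{\AA^J}$; call the generator of the
latter $\delta$. Its de Rham complex is quasi-isomorphic, up to shift, to
$\Omega^\bullet_{\AA^J}$ via $\beta\mapsto\beta\wedge\omega_J\otimes\delta$. This
map commutes with $\iota_E$ because $x_i\delta=0$ for $i\notin J$. So $\epsilon$
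takes $\eta^m\omega_J\otimes\alpha$ to a non-zero multiple of
$\alpha\otimes c_1(\shO_{\PP^J}(1))^m$. Since $\dim\PP^J=|J|-1$, the map
$\epsilon$ is onto, and its kernel is spanned by the terms with $m\ge|J|$. The
quotient of $C$ by these terms is $\St\otimes\,\CC$. Compatibility with $c_1(L)$
follows from functoriality in the cube.
\end{proof}

\subsection{The main theorem}

Together with Prop.~\ref{selfdual}, the following proves Thm.~\ref{mainintro}.

\begin{theorem}\label{main}
For every degeneration, $\HH^\bullet(S,\shF_S)$ is of Hodge-Tate type and
\[
h^{d-p,q}(S,\shF_S)=\dim T^{p,q}\le h^{p,q}(\check S).
\]
Equality holds for all $p,q$ if and only if the degeneration is Hodge-Tate. If it
is Hodge-Tate and of type {\rm(A)}, there is an isomorphism
$\mu:\Hlim^\bullet\otimes\CC\to\HH^\bullet(S,\shF_S)\otimes\CC$ with
\[
\mu\circ N=c_1(\shO_S(1))\circ\mu,\qquad \mu\circ c_1(L)=N_L\circ\mu .
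\]
\end{theorem}

\begin{proof}
Consider the summand $A^a(Y_J)\otimes H^{2m}(\PP^J)$ of $E_1(\shF_S)$. Put
$b=d+1-|J|-a$ and let $(p,q)$ be as in \eqref{bidegree}. By \eqref{GrF} the
summand has Hodge type $(b+m,b+m)$ and contributes to cohomological degree
$2m+d+1-|J|$. Now
\[
b+m=d-p,\qquad 2m+d+1-|J|=(d-p)+q .
\]
So the cohomology is of Hodge-Tate type, and Prop.~\ref{key} gives
\begin{equation}\label{griso}
T^{p,q}\otimes\CC\ \cong\ \Gr^W_{2(d-p)}\HH^{d-p+q}(S,\shF_S)\otimes\CC .
\end{equation}
For a Hodge-Tate structure $\dim\Gr_F^r=\dim\Gr^W_{2r}$. The claims on Hodge
numbers now follow from Prop.~\ref{steenbrink}.

Over $\CC$, a Hodge-Tate structure is the direct sum of the spaces
$F^r\cap W_{2r}$. This splitting is respected by morphisms to Tate twists, hence
by all four operators. So \eqref{griso} lifts to an isomorphism $\mu$ that
satisfies the two identities up to constants. The bidegrees $(-1,1)$ and $(1,1)$
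are independent. We can therefore remove the constants by rescaling $\mu$ on
$T^{p,q}$ by $\alpha^p\beta^q$ for suitable $\alpha,\beta\in\CC^*$.
\end{proof}

By \eqref{griso}, the map
$c_1(\shO_S(1))^r:\HH^{d-r}(S,\shF_S)\to\HH^{d+r}(S,\shF_S)$ corresponds to the
sum of the maps $\eta^{r}:T^{p,q}\to T^{q,p}$ with $p-q=r$. These are bijective
by the weight-monodromy theorem, see \cite{GN90} and \cite[Prop.~1]{RX07}. So the
mirror satisfies hard Lefschetz. No mirror with this property can exist outside
the Hodge-Tate case, by the following observation; compare \cite{Sh18}.

\begin{proposition}\label{necessary}
Consider a degeneration of type {\rm(A)}. Let $H^\bullet$ be a graded vector
space with $\dim H^{d-r}=\sum_{p-q=r}h^{p,q}(\check S)$. Let $\eta$ be an
operator of degree two with $\eta^r:H^{d-r}\cong H^{d+r}$ for all $r\ge0$. If
some linear isomorphism $\Hlim^\bullet\otimes\CC\cong H^\bullet$ takes $N$ to
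$\eta$, then the degeneration is Hodge-Tate.
\end{proposition}

\begin{proof}
Let $i_n^{p,p'}$ be the Hodge numbers of $\Hlim^n$. The $\mathfrak{sl}_2$-weights
of $N$ are the numbers $p+p'-n$, with multiplicity $i_n^{p,p'}$. Those of $\eta$
are the numbers $2p-n$, with the same multiplicities. Conjugate operators have
the same weights. Using $i_n^{p,p'}=i_n^{p',p}$ we get
\[
0=\sum i_n^{p,p'}\big((2p-n)^2-(p+p'-n)^2\big)=\sum i_n^{p,p'}(p-p')^2 .\qedhere
\]
\end{proof}

\subsection{Hyperplane sections}

In case (A), $f:\shY\to\DD$ is itself a Landau-Ginzburg model, with critical
locus $\Sing Y$. Let $\shF_{\Sing Y}=\phi_f(\QQ_{\shY}[d+1])(1)[1-d]$ be its
sheaf of vanishing cycles, where $\phi_f$ carries the Hodge structure of the cone
of the specialization map. This is the normalization of \cite{GKR17}.

\begin{corollary}\label{hyperplane}
Assume that the cohomology of each $Y_J$ is spanned by Hodge classes. Let
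$S'\subset S$ be the hyperplane section $\sum_ix_i=0$. Then
\[
h^{p,q}(\Sing Y,\shF_{\Sing Y})=h^{d-1-p,q}(S',\shF_S|_{S'}).
\]
\end{corollary}

\begin{proof}
Let $\overline{\St}$ be the quotient of $\St$ by the kernel of $\eta$, that is,
by the terms with $m=|J|-1$. Let $\bar T^{p,q}$ be its cohomology. By
\cite[\S4.2]{GKR17}, $\overline{\St}$ is the $E_1$-term of the weight spectral
sequence of the vanishing cycles. Taking the twist and the shift into account,
the left hand side equals $\dim\bar T^{p+1,q}$.

The hyperplane meets each $\PP^J$ in a hyperplane. So the restriction map from
$E_1(\shF_S)$ to $E_1(\shF_S|_{S'})$ is onto, and its kernel consists of the same
terms $m=|J|-1$. The proof of Thm.~\ref{main} now shows that the right hand side
equals $\dim\bar T^{p+1,q}$ as well.
\end{proof}

\section{Equations for the mirror}\label{equations}

\subsection{Linear degenerations}

Write $\vartheta_K=\prod_{i\in K}\vartheta_i$ and
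$\CC[\vartheta]=\CC[\vartheta_i\,|\,i\in I]$.

\begin{lemma}\label{weyl}
Let $\mathfrak J\subseteq D$ be the left ideal generated by a set of elements
$x_Kg(\vartheta)$, with $g$ homogeneous. Let $V'_J$ be the quotient of
$\CC[\vartheta]$ by the corresponding elements $\vartheta_{K\setminus J}\,g$.
Assume that all $V'_J$ are finite-dimensional. Then
$D/\mathfrak J\cong\sfM(V')$, where $v_i$ is the projection and $c_i$, $\nu_i$
are multiplication by $\vartheta_i$.
\end{lemma}

\begin{proof}
Grade $D$ by $\deg x_i=e_i=-\deg\partial_i$. Its piece of degree $s$ is
$m_s\CC[\vartheta]$, where
$m_s=\prod_{s_i>0}x_i^{s_i}\prod_{s_i<0}\partial_i^{-s_i}$. We have
$m_{s-e_i}x_i=m_s$ if $s_i>0$, and $m_{s-e_i}x_i=m_s\vartheta_i$ otherwise. Hence
the piece of $Dx_Kg$ of degree $s$ is
$m_s\vartheta_{K\setminus J(s)}\,g\,\CC[\vartheta]$, and
$(D/\mathfrak J)_s\cong V'_{J(s)}$. Since $\vartheta_im_s=m_s(\vartheta_i+s_i)$,
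the operator $\vartheta_i-s_i$ acts on this piece as multiplication by
$\vartheta_i$. This is nilpotent, as $V'_J$ is graded and finite-dimensional. In
the degrees $\{0,1\}^I$, left multiplication by $x_i$ and $\partial_i$ gives the
stated maps.
\end{proof}

\begin{lemma}\label{gysin}
Let $Z$ be smooth and projective with a simple normal crossings divisor
$\bigcup Z_i$. Assume that $H^m$ of every open stratum, including
$Z\setminus\bigcup Z_i$, is pure of weight $2m$ for all $m$. Then $H^\bullet(Z)$
is spanned by the classes of the components of the closed strata. For $a\ge2$ the
Gysin sequence
\[
\bigoplus_{i<j}H^{2a-4}(Z_i\cap Z_j)\to\bigoplus_iH^{2a-2}(Z_i)\to H^{2a}(Z)\to0
\]
is exact.
\end{lemma}

\begin{proof}
Consider the Gysin complex with terms $\bigoplus_{|K|=r}H^{n-2r}(Z_K)$. By the
degeneration of Deligne's weight spectral sequence, its homology at the $r$-th
term is $\Gr^W_nH^{n-r}(Z\setminus\bigcup Z_i)$; see \cite[Ch.~4]{PS08}. The same
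holds $\ell$-adically over a finite field. By assumption this homology vanishes
unless $n=2r$. The cases $r=0,1$ give the exact sequence. They also show that
$H^n(Z)$ is spanned by Gysin images for every $n>0$. The first claim follows by
induction on the dimension.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{eqintro}]
By Lemma~\ref{gysin}, the cohomology of each $Y_J$ is spanned by classes of
strata. So the degeneration is Hodge-Tate. By Poincar\'e duality it also follows
that $\fa_K$ is the kernel of the map $\QQ^I\to A^1(Y_K)$,
$\xi\mapsto\sum\xi_i[Y_i]$.

Let $V'_J$ be the rings that Lemma~\ref{weyl} attaches to the ideal in the
theorem. For $J\neq\emptyset$ define a ring homomorphism
\[
g_J:V'_J\to A^\bullet(Y_J)\otimes\CC,\qquad\vartheta_i\mapsto[Y_i].
\]
It is well defined, because $\vartheta_{K\setminus J}\,g$ goes to the Gysin image
of the class of $g$ on $Y_{J\cup K}$, which vanishes. The $g_J$ commute with
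$v_i,c_i,\nu_i$.

We show by induction on $a$ that all $g_J$ are bijective in degree $a$. If
$Y_J=\emptyset$, both sides vanish. Otherwise the case $a=0$ holds since $Y_J$ is
connected. For $a=1$ the map is onto by Lemma~\ref{gysin}, and it is injective
because the relations include $\fa_J$. In particular the degree one part of
$V'_J$ is spanned by the $\vartheta_i$ with $i\notin J$. For $a\ge2$ the last map
in the complex
\[
\bigoplus_{i<j}(V'_{J\cup\{i,j\}})^{a-2}\to\bigoplus_{i}(V'_{J\cup i})^{a-1}\to (V'_J)^a
\qquad(i,j\notin J)
\]
is therefore onto. By induction and Lemma~\ref{gysin}, the cokernel of the first
map goes isomorphically to $A^a(Y_J)\otimes\CC$. This isomorphism factors through
the surjection onto $(V'_J)^a$, so $g_J$ is bijective in degree $a$.

Finally, $\vartheta_iV'_\emptyset$ is the image of $V'_{\{i\}}$, so
$V'_\emptyset$ is finite-dimensional too. Lemma~\ref{weyl} and
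Lemma~\ref{corner},(2) finish the proof.
\end{proof}

\subsection{Examples}\label{examples}

\begin{example}\label{pants}
Suppose that $Y_0\cong\PP^d$ meets the other components in $d+2$ general
hyperplanes, cut out by $Y_1,\dots,Y_{d+2}$. In the chart $x_0=1$, the scheme $S$
is the critical locus of $w=x_1\cdots x_{d+2}$. There $\shF_S$ belongs to the
cube $V_{J\cup 0}=\QQ[\vartheta]/(\vartheta^{d+1-|J|})$, in one variable
$\vartheta$. The nearby cycles of $w$ are given by the equations $w$ and
$\vartheta_i-\vartheta_j$, with $\vartheta$ as the logarithm of the monodromy. By
Lemma~\ref{weyl} their cube is $\CC[\vartheta]/(\vartheta^{d+2-|J|})$. The
vanishing cycles are the image of $\vartheta$, and so they agree with
$\shF_S[d]$. For $d=1$ we recover the trivalent perverse curves of
\cite{GKR17,Ru13}.

If instead a rational component of a curve meets $r\ge4$ others, then $S$ is
locally the union of the axes in $\AA^r$. Its ideal needs $\binom r2>r$
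generators. A critical scheme of embedding dimension $r$ is cut out by $r$
equations, so $S$ is not a critical scheme.
\end{example}

\begin{example}
Let $C$ be a curve of genus $g$ that degenerates to a nodal union of rational
curves, and let $2\le d<g$. The symmetric product
$\check S=\operatorname{Sym}^dC$ is of general type. It has $b_1=2g$, so it is
not a complete intersection of ample divisors in a toric variety. Its cohomology
is a summand of $H^\bullet(C)^{\otimes d}$, so the limit is Hodge-Tate.
Thm.~\ref{mainintro} applies to any projective semistable reduction.
\end{example}

\begin{example}
Let $F$ be a $p$-adic field and let $\Gamma\subset\mathrm{PGL}_{d+1}(F)$ be a
sufficiently small cocompact lattice. The quotient $\check S$ of Drinfeld's half
space by $\Gamma$ is a smooth projective variety with ample canonical class
\cite{Mu78}. Its Chern numbers are proportional to those of $\PP^d$, so by Yau's
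theorem it becomes a compact ball quotient over $\CC$. For $d\ge2$ it is rigid,
and complex degenerations are of no use.

Its natural model is, however, totally degenerate; see \cite{It05} and
\cite[Ex.~1]{RX07}. The open strata are products of complements of all rational
hyperplanes in projective spaces over the residue field, so $Y$ is linear. The
mirror $S$ is the union of one $\PP^d$ for each chamber of the Bruhat-Tits
building modulo $\Gamma$. The sheaf $\shF_S$ is given by Thm.~\ref{eqintro}, and
\eqref{duality} holds.
\end{example}

\section{Complete intersections in toric varieties}\label{CI}

\subsection{The two degenerations}\label{CIsetup}

Let $M\cong\ZZ^{d+k}$ be a lattice with dual $M^*$. Let
$\Delta_1,\dots,\Delta_k\subset M_\RR$ be the Newton polytopes of nef divisors on
a smooth projective toric variety $\PP_\Delta$, with full-dimensional sum. Choose
heights $\kappa_j:\Delta_j\cap M\to\ZZ$ that induce a unimodular triangulation of
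the Cayley polytope $\Conv\big(\bigcup_j\Delta_j\times\{e_j\}\big)$. Let $\Sigma$
be the fan over this triangulation. We consider the equations
\[
f_j=\sum_{m\in\Delta_j\cap M}a_{j,m}\,\tau^{\kappa_j(m)}z^m,\qquad
a_{j,m}\in\CC^*,\quad\tau\in\DD,
\]
and the convex functions
\[
\varphi_j(n,r)=-\min_m\big(\langle n,m\rangle+r\kappa_j(m)\big)
\quad\hbox{on }M^*_\RR\times\RR_{\ge0}.
\]

We also fix a unimodular fan $\Xi$ with support $M^*_\RR\times\RR_{\ge0}$, having
the following properties.
\begin{itemize}
\item The $\varphi_j$ are linear on its cones, and its part at height $r=0$ is
the fan of $\PP_\Delta$.
\item The primitive generators $u_i$, $i\in R=I\sqcup I_\infty$, of its rays have
height $1$ for $i\in I$ and height $0$ for $i\in I_\infty$.
\item It carries an integral strictly convex piecewise linear function
$\varphi_{k+1}$.
\end{itemize}
This is the usual datum of a toric semistable reduction. For its construction
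after a base change in $\tau$, see \cite{KKMS73,HK12,AP20}. Let $Z_i$, $i\in R$,
be the toric divisors of $X_\Xi$, and let $Z_J$ be their intersections. Let
$\shY\subset X_\Xi$ be the intersection of the closures of the hypersurfaces
$f_j=0$, taken over a small disk.

\begin{lemma}\label{ambient}
$\shY\to\DD$ is a Hodge-Tate degeneration of a complete intersection
$\check S\subset\PP_\Delta$, with $Y_i=\shY\cap Z_i$ for $i\in I$. For
$\emptyset\ne J\subseteq I$, the restriction $H^\bullet(Z_J)\to H^\bullet(Y_J)$
is onto. Its kernel is the annihilator of
\[
\chi=\prod_{j=1}^k\Big(\sum_{i\in R}\varphi_j(u_i)[Z_i]\Big).
\]
\end{lemma}

\begin{proof}
On a torus orbit in the central fibre, $\shY$ is cut out by initial forms of the
$f_j$. Their monomials are the vertices of a simplex of the triangulation. By
unimodularity, after division by monomials they are affine linear forms in
disjoint sets of coordinates on the orbit. So $\shY$ meets each such orbit
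transversally, either in the empty set or in a product of a torus and complements
of hyperplane arrangements. Hence $\shY\to\DD$ is semistable.

Now apply Lemma~\ref{gysin} to $Y_J$ with the divisor induced by the toric
boundary of $Z_J$. The strata are connected, so their classes are restrictions of
classes of toric strata. This gives surjectivity and the Hodge-Tate property. By
duality the Gysin map $H^\bullet(Y_J)\to H^\bullet(Z_J)$ is injective. So the
kernel of restriction is the annihilator of $[Y_J]$. As $f_j$ has order
$-\varphi_j(u_i)$ along $Z_i$, this class is $\chi$.
\end{proof}

On the mirror side, consider the monoid
\[
P=\{(u,a_1,\dots,a_{k+1})\in(M^*\times\ZZ_{\ge0})\times\ZZ^{k+1}\,|\,
a_j\ge\varphi_j(u)\hbox{ for all }j\}.
\]
Let $w_1,\dots,w_k$ and $w_{k+1}=t$ be the monomials of the basis vectors of
$\ZZ^{k+1}$. Let $x_i$, $i\in R$, be the monomial of
$(u_i,\varphi_1(u_i),\dots,\varphi_{k+1}(u_i))$. These monomials generate
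$\CC[P]$. Grade $\CC[P]$ by the height of $u$ and put
\[
\shX=\Proj\CC[P]\ \subseteq\ \PP^I\times\AA^{I_\infty}\times\AA^{k+1}.
\]
The normal fan of the polyhedron
$\{(n,a_1,\dots,a_k)\,|\,a_j\ge\varphi_j(n,1)\}$ is $\Sigma$. So the part of
$\shX$ where $t\ne0$ is $X_\Sigma\times\CC^*$. On the fibre $t=1$, the functions
$w_1,\dots,w_k$ and $x_i$, $i\in I_\infty$, are the monomials of the mirror
potential of \cite[\S2.1, \S7]{GKR17}. This is the degeneration meant in
Thm.~\ref{LGintro}.

\subsection{The nearby cycles}

From now on $D$ is the Weyl algebra of $\AA^R$, and
$\CC[w]=\CC[w_1,\dots,w_{k+1}]$. Let $\mathbb T$ be the dense torus of
$\Spec\CC[P]$. Let $\delta$ be the delta function of the graph of
$(x_i):\mathbb T\to\AA^R$. Inside the $D$-module of this graph consider
\[
\mathsf K=\CC[\partial_i\,|\,i\in R]\otimes\CC[P]\,\delta .
\]
The invariant vector fields on $\mathbb T$ act on $\mathsf K$ by commuting
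$D$-linear operators. We write $\nabla_\xi$ for the operator given by a linear
form $\xi$ on $M^*\times\ZZ$, and $\varepsilon_j$ for $w_j\partial_{w_j}$. For a
monomial $g=z^{(u,a)}$ they are
\begin{equation}\label{nabla}
\nabla_\xi(g\delta)=\Big(\xi(u)-\sum_i\xi(u_i)\vartheta_i\Big)g\delta,\qquad
\varepsilon_j(g\delta)=\Big(a_j-\sum_i\varphi_j(u_i)\vartheta_i\Big)g\delta .
\end{equation}
For $0\le j\le k+1$ set
\[
\sfN=\mathsf K\Big/\sum_\xi\nabla_\xi\mathsf K,\qquad
\sfN_j=\sfN/(w_1,\dots,w_j)\sfN,\qquad
\sfG_j=\sfN_j[w_{j+1}^{-1},\dots,w_{k+1}^{-1}].
\]
Thus $\sfG_j$ is a module over the differential operators on
$\AA^R\times(\CC^*)^{k+1-j}$.

Let $U\subset\AA^R$ be the open set where some $x_i$ with $i\in I$ is non-zero.
The intersection of $\Spec\CC[P]$ with $U\times(\CC^*)^{k+1}$ is $\mathbb T$.
Over this set, $\sfG_0$ is the top relative de Rham cohomology of the module of
the graph. So it is the direct image of $\shO_{\mathbb T}$ under the closed
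embedding of $\mathbb T$.

\begin{lemma}\label{free}
$\sfN$ is a free $\CC[w]$-module, and each $\sfG_j$ is holonomic.
\end{lemma}

\begin{proof}
Filter $\mathsf K$ by the order in the $\partial_i$. Then
$\Gr\mathsf K=\CC[P][y_i\,|\,i\in R]$, and the symbol of $-\nabla_\xi$ is
$l_\xi=\sum_i\xi(u_i)x_iy_i$. Let $\xi$ run through a basis, so that there are
$d+k+1$ forms $l_\xi$.

The ring $\CC[P]$ is free over $\CC[w]$. As $\varphi_{k+1}$ is strictly convex,
$\CC[P]/(w)$ is the Stanley-Reisner ring of $\Xi$. It is Cohen-Macaulay of
dimension $d+k+1$ by Reisner's criterion, because $\Xi$ is the fan over a
triangulated ball. On the component belonging to a maximal cone, the $l_\xi$ span
the same space as the $x_iy_i$ with $u_i$ in that cone. So they cut out a subset
of codimension $d+k+1$. Hence $(w_1,\dots,w_{k+1},(l_\xi))$ is a regular sequence
in $\CC[P][y]$.

The monoid $P$ has no non-trivial units, so it has a positive grading. Choose
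positive degrees for the $y_i$ such that all $x_iy_i$ have the same degree. Our
sequence is then homogeneous, and so it is regular in any order. Regularity of
the $l_\xi$, applied to the Koszul complex of the $\nabla_\xi$, gives
$\Gr\sfN=\CC[P][y]/(l_\xi)$. The $w_j$ form a regular sequence on this ring. By
the graded Nakayama lemma each $\Gr_r\sfN$ is free over $\CC[w]$, and therefore
so is $\sfN$.

It follows that $\Gr\sfN_j=\CC[P][y]/(l_\xi,w_1,\dots,w_j)$. This ring has
dimension $|R|+k+1-j$. The operators $\varepsilon_{j+1},\dots,\varepsilon_{k+1}$
raise the order by at most one. So the induced filtration of $\sfG_j$ is good,
and $\sfG_j$ is holonomic.
\end{proof}

\begin{proposition}\label{nearby}
\begin{enumerate}
\item $\sfN_{k+1}=\sfM(V^Z)$ for a cube $V^Z$ on $R$. If $J$ meets $I$, then
$V^Z_J=H^\bullet(Z_J,\CC)$, with the restriction and Gysin maps. The operator
$\varepsilon_j$ is nilpotent, and on these spaces it is multiplication by
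$-\sum_i\varphi_j(u_i)[Z_i]$.
\item For $1\le j\le k+1$ we have $\psi_{w_j}\sfG_{j-1}=\sfG_j$. The monodromy is
unipotent, with logarithm a non-zero multiple of $\varepsilon_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{nabla}, $\sfN_{k+1}$ is the quotient of $D$ by the left ideal
generated by the $x_K$ with $Z_K=\emptyset$ and the operators
$\sum_i\xi(u_i)\vartheta_i$. Lemma~\ref{weyl} gives the rings
\[
V^Z_J=\CC[\vartheta]\Big/\Big(\vartheta_{K\setminus J}\ \ (Z_K=\emptyset),\quad
\sum_i\xi(u_i)\vartheta_i\Big).
\]
They are finite-dimensional because $\Xi$ is simplicial. If $J$ meets $I$, then
$Z_J$ is empty or a smooth projective toric variety. In the second case we use
the linear relations to eliminate the $\vartheta_i$ with $i\in J$. What remains
is the Jurkiewicz-Danilov presentation of $H^\bullet(Z_J,\CC)$, with
$\vartheta_i=[Z_i]$. By \eqref{nabla}, $\varepsilon_j$ acts on every $V_J^Z$ as
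multiplication by $-\sum_i\varphi_j(u_i)\vartheta_i$.

(2) Put $\Lambda=\sfN_{j-1}[w_{j+1}^{-1},\dots,w_{k+1}^{-1}]$. By
Lemma~\ref{free} it embeds in $\sfG_{j-1}=\Lambda[w_j^{-1}]$. It is generated by
$\delta$ over the differential operators that are logarithmic along $w_j=0$, and
$\Lambda/w_j\Lambda=\sfG_j$. It suffices to show that $\varepsilon_j$ is
nilpotent on $\sfG_j$, for then $(w_j^r\Lambda)_{r\in\ZZ}$ is the
Kashiwara-Malgrange filtration.

Since $\sfG_{j-1}$ is holonomic, $\delta$ has a Bernstein polynomial: there is a
polynomial $b\neq0$ with $b(\varepsilon_j)\delta\in w_j\Lambda$. Then
$b(\varepsilon_j)$ kills $\sfG_j$, and hence its submodule $\sfN_j$. So $\sfN_j$
is a direct sum of two $\CC[w]$-modules: one on which $\varepsilon_j$ is
nilpotent, and one, $Q$, on which it is invertible. Let
$\mathfrak m=(w_{j+1},\dots,w_{k+1})$. By (1), $\varepsilon_j$ is nilpotent on
$\sfN_j/\mathfrak m\sfN_j=\sfN_{k+1}$, so $Q=\mathfrak mQ$. As $\sfN_j$ is free
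over $\CC[w_{j+1},\dots,w_{k+1}]$, we get
$Q\subseteq\bigcap_r\mathfrak m^r\sfN_j=0$.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Thm.~\ref{LGintro}]
The map $U\to\PP^I\times\AA^{I_\infty}$ is a principal $\CC^*$-bundle. Shifted
pullback along it commutes with $\psi$ and $\phi$ and is fully faithful on
perverse sheaves. So we may work over $U$, with $D$-modules. Write $\shO$ for the
structure sheaf of the pullback of $X_\Sigma\times\CC^*$.

In each toric chart of $X_\Sigma$, the functions $w_1,\dots,w_k$ are products of
disjoint sets of coordinates. For one such product and the constant sheaf,
$\mathrm{can}$ is onto and $\mathrm{var}$ is injective. Taking external products
shows that the two maps
\[
\psi_{w_k}\cdots\psi_{w_1}\shO\longrightarrow\phi_{w_k}\cdots\phi_{w_1}\shO
\longrightarrow\psi_{w_k}\cdots\psi_{w_1}\shO
\]
are onto and injective respectively. Their composite is the product of the $k$
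logarithms of monodromy. Since $\psi_t$ is exact, Prop.~\ref{nearby} gives, over
$U$,
\[
\psi_t\phi_{w_k}\cdots\phi_{w_1}\shO\ \cong\
\varepsilon_1\cdots\varepsilon_k\,\sfN_{k+1}\ \cong\
\sfM\big(V^Z/\ker(\varepsilon_1\cdots\varepsilon_k)\big).
\]

On the module of a cube, $\phi_{x_i}$ picks out the part with $s_i=0$. This is
the module of the face $\{J\not\ni i\}$. After applying $\phi_{x_i}$ for all
$i\in I_\infty$, we are left with the restriction to $\AA^I\setminus\{0\}$ of
$\sfM(V')$, where
\[
V'_J=H^\bullet(Z_J,\CC)/\operatorname{Ann}(\chi)
\qquad\hbox{for }\emptyset\ne J\subseteq I.
\]
By Lemma~\ref{ambient}, restriction identifies $V'_J$ with
$H^\bullet(Y_J,\CC)=V_J\otimes\CC$. These identifications commute with
$v_i,c_i,\nu_i$, because $\shY$ is transversal to the toric strata. By
Lemma~\ref{corner},(2), $\sfM(V')$ is isomorphic over $\AA^I\setminus\{0\}$ to
the module that defines $\shF_S$.
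\end{proof}

\end{document}
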